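# Peripheral returns and the topological stability of Bowditch boundary actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the $C^0$-small perturbations of the action of a relatively hyperbolic group on its Bowditch boundary that are semi-conjugate to it by a map near the identity. The only obstruction is a new return of a fixed compact set under a peripheral subgroup. The semi-conjugacy satisfies a Hölder bound in the size of the perturbation. If the peripheral subgroups are virtually free and the boundary is connected without cut points or cut pairs, the obstruction never occurs, so the action is stable with no hypothesis on parabolics. We also extend the criterion to non-faithful perturbations, obtaining a Dehn filling theorem for actions by homeomorphisms.

## 1. Introduction

Let $\Gamma$ be a finitely generated group, hyperbolic relative to a finite family $\mathcal P$ of infinite subgroups, and assume the pair is non-elementary. Let $\rho_0$ be its action on the Bowditch boundary $M$. We write $gx=\rho_0(g)x$, and $p=p_P$ for the fixed point of $P\in\mathcal P$. Fix a finite symmetric generating set $S$ such that $S\cap P$ generates each $P$.

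Give $M$ a visual metric $d$ from the cusped space. If $\Gamma<\mathrm{Isom}(\mathbb H^n)$ is geometrically finite and $\mathcal P$ consists of its cusp groups, we also allow the spherical metric on the limit set. For an action $\rho:\Gamma\to\mathrm{Homeo}(M)$ and a map $h:M\to M$, put
$$\tau(\rho)=\max_{s\in S}\sup_x d(\rho(s)x,sx),\qquad \|h\|=\sup_x d(hx,x).$$
A *semi-conjugacy* is a continuous surjection $h$ with $h\rho(g)=\rho_0(g)h$ for all $g$. We call $\rho_0$ *topologically stable* if, for each $\varepsilon>0$, every $\rho$ with $\tau(\rho)$ small enough has a semi-conjugacy with $\|h\|<\varepsilon$.

### Previous results

For $\mathcal P=\emptyset$, stability was proved by Mann, Manning and Weisman [MMW1], following [BM, MM]. Doucha [Do] strengthened this to the shadowing property. There are related results for cocompact lattices and meandering-hyperbolic actions [CINS, A1, A2]. For $\mathcal P\ne\emptyset$, the best result I know is the following.

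**Theorem** (Mann–Manning–Weisman [MMW2]). *For every $\varepsilon>0$ there are $\tau_0,\varepsilon'>0$ with the following property. If $\tau(\rho)<\tau_0$ and each $\rho|_P$ is semi-conjugate to $\rho_0|_P$ by a map $h_P$ with $\|h_P\|<\varepsilon'$, then $\rho$ has a semi-conjugacy $h$ with $\|h\|<\varepsilon$.*

They observe that the peripheral hypothesis cannot be dropped in general, because of elliptic deformations of cusped surfaces and Dehn fillings of cusped 3-manifolds. For representations into semisimple Lie groups, Weisman proved relative stability and Dehn filling theorems under dynamical conditions on the peripheral subgroups [We1, We2].

### New results

For each $P\in\mathcal P$, fix any compact set $K_P\subset M\setminus\{p\}$ with $P\cdot\operatorname{int}K_P=M\setminus\{p\}$. Define the *return sets*
$$\mathrm{Ret}_P(\rho)=\{a\in P:\rho(a)K_P\cap K_P\neq\emptyset\},\qquad F_P=\mathrm{Ret}_P(\rho_0).$$
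The set $F_P$ is finite and symmetric.

**Theorem A (criterion).** *There are $c,\tau_0,\Lambda>0$ and $\theta\in(0,1]$ such that the following are equivalent whenever $\tau(\rho)<\tau_0$.*

1. *There is a semi-conjugacy $h$ with $\|h\|\le c$.*
2. *For each $P$ there is a map $h_P$, not necessarily continuous, with $\|h_P\|\le c$ and $h_P\rho(a)=\rho_0(a)h_P$ for all $a\in P$.*
3. *$\mathrm{Ret}_P(\rho)\subset F_P$ for each $P$.*

*The map $h$ in (1) is unique, depends continuously on $\rho$, and satisfies*
$$\|h\|\le\Lambda\,\tau(\rho)^\theta .$$
*If $\mathcal P=\emptyset$, one can take $\theta=1$. For geometrically finite subgroups of $\mathrm{Isom}(\mathbb H^n)$ with the spherical metric, one can take $\theta=1/2$, and this exponent is optimal for that class.*

This contains the theorem of [MMW2], with $\varepsilon'$ independent of $\varepsilon$. Condition (3) does not require any peripheral semi-conjugacy to be constructed, and in many cases it holds automatically.

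**Theorem B (removing the peripheral hypothesis).** *Let $P\in\mathcal P$. The following hold for all $\rho$ sufficiently close to $\rho_0$.*

1. *If $P$ is virtually free and $M\setminus\{p,q\}$ is connected for every $q\in M$, then $\mathrm{Ret}_P(\rho)\subset F_P$.*
2. *If $M$ is a sphere and $\mathrm{Ret}_P(\rho)$ is finite, then $\mathrm{Ret}_P(\rho)\subset F_P$.*

*In particular, if all peripheral subgroups are virtually free and $M$ is connected without cut points or cut pairs, then $\rho_0$ is topologically stable.*

Here "virtually free" includes virtually cyclic. The two examples from [MMW2] show that neither hypothesis of (1) can be omitted.

For an example, let $\Gamma$ be hyperbolic with boundary $S^n$, $n\ge2$, and let $\mathcal P$ be a finite almost malnormal family of infinite quasiconvex virtually free subgroups. Then $M$ is obtained from $S^n$ by collapsing the limit sets of the conjugates of these subgroups [Bo, Ma]. Compact totally disconnected sets do not separate $S^n$, so $\rho_0$ is stable.

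For sphere boundaries, (2) shows that the maps $h_P$ in [MMW2] need not be close to the identity. It is enough that $p\notin h_P(K_P)$.

Next we allow perturbations with a kernel. Given $\rho$, let $N$ be the normal closure of the groups $P\cap\ker\rho$, and let $\bar\Gamma=\Gamma/N$ be the corresponding Dehn filling. Let $\pi:X\to\bar X$ be the natural map of cusped spaces. For $T\in\mathbb N$, call $h:M\to\partial\bar X$ *$T$-accurate* if
$$(h(x)\,|\,\pi\gamma(2T))_1\ge T$$
for every $x\in M$ and every geodesic ray $\gamma$ in $X$ from $1$ to $x$. This is the analogue of being close to the identity.

**Theorem C (Dehn filling).** *Suppose $\rho_0$ is faithful. For every sufficiently large $T$, and all $\rho$ sufficiently close to $\rho_0$ in terms of $T$, the following are equivalent.*

1. *$\rho(\mathrm{Ret}_P(\rho))\subset\rho(F_P)$ for each $P$.*
2. *There is a continuous $T$-accurate map $h:M\to\partial\bar X$ with $h\rho(g)=\pi(g)h$ for all $g\in\Gamma$.*

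*In this case $h$ is unique, $\ker\rho=N$, and $\rho(\Gamma)$ is discrete in $\mathrm{Homeo}(M)$. The image of $h$ contains the Bowditch boundary of the filled pair, and equals it if $M$ is connected or every $\rho(P)$ is infinite.*

Finally, a *$\tau$-pseudo-orbit* is a family $(x_g)_{g\in\Gamma}$ in $M$ with $d(x_{sg},sx_g)\le\tau$ for all $g\in\Gamma$ and $s\in S$. A point $\zeta$ *$\varepsilon$-shadows* it if $d(x_g,g\zeta)\le\varepsilon$ for all $g$.

**Theorem D (shadowing).** *With the constants of Theorem A:*

1. *Suppose a $\tau$-pseudo-orbit has the property that $a\in P\in\mathcal P$ and $x_g,x_{ag}\in K_P$ imply $a\in F_P$. Then it is $\Lambda\tau^\theta$-shadowed.*
2. *If $\mathcal P\ne\emptyset$, then for every $\tau>0$ some $\tau$-pseudo-orbit is not $c$-shadowed.*

So the stable actions of Theorem B with $\mathcal P\neq\emptyset$ do not have the shadowing property.

The proofs do not use the automata or the main theorem of [MMW2]. We regard a pseudo-orbit as a field of directions on a hyperbolic space and straighten it by an iteration. Following such directions step by step is also the idea of [Do]. Controlling where the field leaves each horosphere is reminiscent of the coding in [Da]. The passage from shadowing to stability is Walters' argument [Wa, CL].

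## 2. Preliminaries

"For $\rho$ near $\rho_0$" means that $\tau(\rho)$ is below a threshold depending only on the data chosen so far. Compactness gives two facts.

- **(O1)** For each finite $A\subset P$, we have $\mathrm{Ret}_P(\rho)\cap A\subset F_P$ for $\rho$ near $\rho_0$.
- **(O2)** If a compact set is covered by finitely many translates $aU$ of an open set, then it is covered by the sets $\rho(a)U$ for $\rho$ near $\rho_0$.

We use the standard facts that $\rho_0$ is minimal and that $P$ acts properly and cocompactly on $M\setminus\{p\}$ [Bo]. For $a\in P$, let $|a|$ be its word length in $S\cap P$.

### Gromov products

Let $Z$ be a proper geodesic hyperbolic space. Extend the Gromov product to $Z\cup\partial Z$ by $\sup\liminf$, as in [BH, III.H.3]. We choose an integer hyperbolicity constant $\delta\ge1$ large enough that
$$(x|z)_v\ge\min\{(x|y)_v,(y|z)_v\}-\delta\qquad(x,y,z\in Z\cup\partial Z).$$
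This inequality is used without further comment. The product is 1-Lipschitz in the base point. We have $(x|u)_v\le d_Z(u,v)$, with equality if $u$ lies on a geodesic from $v$ to $x$. For $x,y,u,v\in Z$,
$$(x|y)_v=(x|y)_u+(x|u)_v+(y|u)_v-d_Z(u,v). \tag{2.1}$$
This holds up to $O(\delta)$ for boundary points $x,y$. For all $x\in Z\cup\partial Z$,
$$(x|u)_v+(x|v)_u\ge d_Z(u,v). \tag{2.2}$$

### Cusped spaces

The cusped space [GM] is obtained from the Cayley graph by attaching a horoball to each peripheral coset $C=gP$. The horoball has vertices $(g,k)$ for $g\in C$ and $k\ge0$, with $(g,0)=g$. Vertical edges join $(g,k)$ to $(g,k+1)$. Horizontal edges join $(g,k)$ to $(ga,k)$ when $a\in P$ and $0<|a|\le2^k$.

Let $H_C$ be the open set of points of positive depth in this horoball. Its frontier is $C$. The vertical rays are geodesics with a common endpoint $p_C$.

In a $\delta$-hyperbolic cusped space $Z$, the part of a horoball of depth at least $\delta+1$ is convex. Distances in it are realized by two vertical segments and at most three horizontal edges [GM, Lemmas 3.10 and 3.26]. Hence
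$$d_Z(1,a)=2\log_2(1+|a|)+O_\delta(1)\qquad(a\in P). \tag{2.3}$$
Both this estimate and the next lemma allow finite peripheral groups.

**Lemma 2.1.** *Let $Z$ be a $\delta$-hyperbolic cusped space, $g\in C$, and $v\in C\cup H_C$.*

- *(a) $(v|p_C)_g\ge \frac12d_Z(g,v)-1$.*
- *(b) If $x\in Z\cup\partial Z$ and $(x|p_C)_g\le k$, then $(x|v)_g\le2(k+\delta+1)$.*
- *(c) For distinct $x,y\in\partial Z$, some group element $g'$ has $(x|y)_{g'}\le2\delta$.*

*Proof.* For large $j$ we have $d_Z(v,(g,j))\le j+2$, which gives (a). In (b), either $(x|v)_g\le k+\delta$ or $(v|p_C)_g\le k+\delta$. In the second case, (a) gives $(x|v)_g\le d_Z(g,v)\le 2(k+\delta+1)$.

By (a), the only limit point of $H_C$ in $\partial Z$ is $p_C$. So a geodesic from $x$ to $y$ is not contained in any $H_C$, and it passes through a group element. This gives (c). ∎

By (c), we can fix $c>0$ such that
$$\sup_{g\in\Gamma}d(gx,gy)>2c\quad\text{for all distinct }x,y\in M. \tag{2.4}$$
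By properness of the action on $M\setminus\{p\}$, we can shrink $c$ so that the closed $c$-neighbourhood $K_P^c$ of each $K_P$ satisfies
$$\{a\in P:aK_P^c\cap K_P^c\ne\emptyset\}=F_P. \tag{2.5}$$

### The metric

We use only the following properties of $d$. There is a proper geodesic hyperbolic space $X$ with a proper isometric $\Gamma$-action and $\partial X=M$ equivariantly. There are a point $o\in X$ and constants $\kappa,\alpha,r>0$ such that:

- **(M1)** $d(x,y)\asymp\exp(-\kappa(x|y)_o)$.
- **(M2)** $\exp(\kappa\, d_X(o,ao)/2)\asymp(1+|a|)^\alpha$ for $a\in P\in\mathcal P$.
- **(M3)** There are disjoint open sets $H_C\subset X\setminus\Gamma o$, indexed by the peripheral cosets. The frontier of $H_C$ lies within $r$ of $Co$, and $X\setminus\bigcup H_C$ lies within $r$ of $\Gamma o$.

Here $\asymp$ and $\lesssim$ denote comparison up to multiplicative constants depending only on the fixed data.

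The cusped space has these properties with $\alpha=\kappa/\log2$. For a geometrically finite group, take $X$ to be the convex hull of the limit set, and intersect it with small invariant horoballs to get the sets $H_C$. Then $\kappa=1$. Also $\alpha=1$, since by Bieberbach's theorem the Euclidean displacement of $a\in P$ on a horosphere grows linearly in $|a|$.

Set
$$\theta=\frac{\alpha}{1+\alpha}\ \text{ if }\mathcal P\neq\emptyset,\qquad \theta=1\ \text{ if }\mathcal P=\emptyset.$$

### Fields

Put $d_g(x,y)=d(g^{-1}x,g^{-1}y)\asymp\exp(-\kappa(x|y)_{go})$. The substitution $\xi_g=g\,x_{g^{-1}}$ identifies $\tau$-pseudo-orbits with *$\tau$-fields*, that is, maps $\xi:\Gamma\to M$ with
$$d_g(\xi_g,\xi_{gs})\le\tau\qquad(g\in\Gamma,\ s\in S).$$
Shadowing becomes the condition $d_g(\xi_g,\zeta)\le\varepsilon$ for all $g$.

An *exit* of a coset $C$ of $P$ is an element $e\in C$ with $\xi_e\in eK_P$. The hypothesis of Theorem D(1) says that any two exits $e,e'$ of the same coset satisfy $e^{-1}e'\in F_P$.

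## 3. Straightening a field of directions

Let $Z$ be proper, geodesic and $\delta$-hyperbolic. Call a map $\eta:Z\to Z\cup\partial Z$ *$L$-coherent* if $(\eta_u|\eta_v)_u\ge L$ whenever $d_Z(u,v)\le1$, including when $u=v$. No continuity is assumed.

**Lemma 3.1.** *There are $L_0,\Lambda_0$, depending only on $\delta$, with the following property. If $L\ge L_0$ and $\eta$ is $L$-coherent, then some $\zeta\in\partial Z$ satisfies $(\zeta|\eta_v)_v\ge L-\Lambda_0$ for all $v\in Z$.*

*Proof.* Replace each value $\eta_v\in\partial Z$ by the point at distance $L+1$ along a ray from $v$ to $\eta_v$. This costs at most $2\delta$ in coherence and $\delta$ in the conclusion. So assume that $\eta$ takes values in $Z$. Put
$$\mu=1+\delta,\qquad k=3+4\delta,\qquad \ell=(k+1)\mu+2\delta,$$
and assume $L\ge\ell+(\ell+1)\mu$. Subdividing a geodesic gives, for integers $n\ge1$,
$$d_Z(u,v)\le n\ \Longrightarrow\ (\eta_u|\eta_v)_u\ge L-n\mu. \tag{3.1}$$
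Since $d_Z(v,\eta_v)\ge L$, we can choose a point $v'$ at distance $\ell$ from $v$ on a geodesic to $\eta_v$. Define $\eta^+_v=\eta_{v'}$.

We claim that $\eta^+$ is $(L+\mu)$-coherent. Let $d_Z(u,v)\le1$. The chain $u',\eta_u,\eta_v,v'$ gives $(u'|v')_u\ge\ell-1-2\delta$. Therefore
$$d_Z(u',v')\le 2\ell+1-2(\ell-1-2\delta)=k.$$
Write $x=\eta_{u'}$ and $y=\eta_{v'}$. By (3.1), $(x|y)_{u'}\ge L-k\mu$.

Also by (3.1), both $(x|\eta_u)_u$ and $(y|\eta_u)_u$ are at least $L-(\ell+1)\mu\ge\ell$. So both $(x|u')_u$ and $(y|u')_u$ are at least $\ell-\delta$. Now (2.1) gives
$$(x|y)_u\ge L-k\mu+2(\ell-\delta)-\ell=L+\mu,$$
which proves the claim.

Iterating, we get $(L+j\mu)$-coherent maps $\eta^j$ with $\eta^0=\eta$. By (3.1),
$$(\eta^j_v|\eta^{j+1}_v)_v\ge t_j:=L+(j-\ell)\mu .$$
Since $t_{j+1}\ge t_j+\delta$, downward induction on $j$ gives $(\eta_v^j|\eta_v^m)_v\ge t_j-\delta$ for all $m>j$. Thus $\eta^j_v$ converges to a point $\zeta_v\in\partial Z$ with $(\zeta_v|\eta_v)_v\ge L-\ell\mu-\delta$.

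If $d_Z(u,v)\le1$, then $(\eta_u^j|\eta_v^j)_u\to\infty$, so $\zeta_u=\zeta_v$. Hence $\zeta_v$ does not depend on $v$. ∎

## 4. Shadowing along a peripheral coset

Fix $P\in\mathcal P$, and write $K=K_P$ and $F=F_P$. Choose $x_*\in K$.

**Lemma 4.1.** *There is a $P$-invariant metric $D$ on $M\setminus\{p\}$ such that, with $w_g(x)=1+D(x,gx_*)$, the following hold uniformly in $g,g'\in P$:*
$$d_g(x,p)\asymp\frac1{w_g(x)},\qquad d_g(x,y)\asymp\frac{D(x,y)}{w_g(x)w_g(y)},\qquad w_g(g'x_*)\asymp(1+|g^{-1}g'|)^\alpha.$$

*Proof.* The function $\beta(a)=d_X(o,ao)-2(ao|p)_o$ is the Busemann quasimorphism of $P$ at $p$. By (M2) it grows sublinearly on each cyclic subgroup. Its homogenization therefore vanishes, so $\beta$ is bounded.

Put
$$i(x,y)=\frac{d(x,y)}{d(x,p)\,d(y,p)}.$$
By (2.1), moving the base point from $o$ to $ao$ changes $(x|y)-(x|p)-(y|p)$ by at most $|\beta(a)|+O(\delta)$. Hence $i(ax,ay)\asymp i(x,y)$ uniformly in $a\in P$.

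In any metric space, the function $i$ is within a factor $4$ of a metric $\hat d$ on the complement of $p$ [BHX, §3]. Define $D(x,y)=\sup_{a\in P}\hat d(ax,ay)$. This is an invariant metric with $D\asymp i$.

By invariance, it suffices to prove the estimates for $g=1$. The first holds because $d(x,p)+d(x,x_*)\asymp1$. The second follows from the first.

For the third, $a^{-1}o\to p\neq x_*$ as $|a|\to\infty$, so $(ax_*|o)_{ao}$ is bounded. By (2.2), $(ax_*|ao)_o=d_X(o,ao)+O(1)$. Since $\beta$ is bounded, it follows that $(ax_*|p)_o=\frac12d_X(o,ao)+O(1)$. Now apply (M1), (M2) and the first estimate. ∎

We set $w_g(p)=\infty$.

**Proposition 4.2.** *Let $\xi$ be a $\tau$-field, $0<\tau\le1$, such that any two exits $e,e'$ of $P$ satisfy $e^{-1}e'\in F$. Then some $\zeta\in M$ satisfies $d_g(\xi_g,\zeta)\lesssim\tau^\theta$ for all $g\in P$.*

*Proof.* Put $W=(\lambda/\tau)^\theta$, where the small constant $\lambda>0$ will be chosen independently of $\tau$ and $\xi$.

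*Step 1: a drift estimate.* Let $g,g'\in P$, and let $x$ be one of $\xi_g,\xi_{g'}$. Suppose that $x\in g'K$ and $w:=w_g(x)\le W$. We claim that, for small $\lambda$, neither $\xi_g$ nor $\xi_{g'}$ is $p$, and
$$D(\xi_g,\xi_{g'})\le\Lambda_1\tau w^{2+1/\alpha}\le\Lambda_1\lambda w, \tag{4.1}$$
where $\Lambda_1$ does not depend on $\lambda$. The second inequality holds because $1+1/\alpha=1/\theta$.

Join $g$ and $g'$ by a word geodesic $g_0,\dots,g_n$ in $P$, oriented so that $\xi_{g_0}=x$. Since $D(x,g'x_*)$ is bounded, Lemma 4.1 gives $n\lesssim w^{1/\alpha}$ and $w_{g_j}(x)\lesssim w$ for all $j$.

Suppose inductively that $D(\xi_{g_j},x)\le w$. Then
$$d_{g_j}(\xi_{g_j},p)\gtrsim 1/w\ge\tau/\lambda.$$
For small $\lambda$, the field condition therefore gives $d_{g_j}(\xi_{g_{j+1}},p)\gtrsim1/w$ as well. By Lemma 4.1,
$$D(\xi_{g_j},\xi_{g_{j+1}})\lesssim\tau w^2.$$
A sum of at most $n$ such terms is at most $\Lambda_1\tau w^{2+1/\alpha}$. If $\Lambda_1\lambda\le1$, this is at most $w$ and the induction continues. This proves (4.1).

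*Step 2: finding an exit.* We claim that if $w_g(\xi_g)\le W$, then some exit $e'$ satisfies
$$w_g(\xi_{e'})\le2w_g(\xi_g). \tag{4.2}$$
Choose a compact set $K'\subset\operatorname{int}K$ with $PK'=M\setminus\{p\}$. Choose $r_0>0$ such that the closed $r_0$-neighbourhood of $K'$ for $D$ lies in $K$. Let $b=\max_Kw_1$. Fix $\lambda$ small enough for Step 1 and such that
$$\Lambda_1\lambda\le\min\{1/4,\ r_0/(4b)\}.$$

Let $w=w_g(\xi_g)$, and choose $g'\in P$ with $\xi_g\in g'K'$. If $w\le4b$, then (4.1) shows that $g'$ is an exit. Otherwise it gives
$$w_{g'}(\xi_{g'})\le b+w/4\le w/2,$$
and we repeat with $g'$ in place of $g$. The process ends at an exit $e'$. The total $D$-displacement of the field values is at most $w/4+w/8+\dots=w/2$. This proves (4.2).

*Step 3: the shadowing point.* If there is no exit, Step 2 gives $w_g(\xi_g)>W$ for all $g\in P$. Then $\zeta=p$ works, since $1/W\asymp\tau^\theta$.

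Otherwise fix an exit $e$ and put $\zeta=\xi_e$. Let $g\in P$ and $w=w_g(\zeta)$. If $w\le W$, apply (4.1) with $g'=e$. It gives $w_g(\xi_g)\ge w/2$, and so
$$d_g(\xi_g,\zeta)\lesssim\tau w^{1/\alpha}\lesssim\tau^{1-\theta/\alpha}=\tau^\theta.$$

Now suppose $w>W$. By hypothesis, $\xi_{e'}\in eFK$ for every exit $e'$, so $D(\xi_{e'},\zeta)$ is uniformly bounded. If $w_g(\xi_g)\le W$, then (4.2) gives $w\lesssim w_g(\xi_g)$. So in all cases $w_g(\xi_g)\gtrsim W$. Both $\xi_g$ and $\zeta$ are therefore within $d_g$-distance $O(\tau^\theta)$ of $p$. ∎

## 5. Proofs of Theorems D and A

**Proof of Theorem D(1).** The case $\tau=0$ is trivial. By enlarging $\Lambda$, we may assume that $\tau>0$ is small. Let $\xi$ be the associated field. Applying Proposition 4.2 to translates of $\xi$, we get a point $\zeta_C$ for each peripheral coset $C$ such that
$$d_g(\xi_g,\zeta_C)\lesssim\tau^\theta\qquad(g\in C).$$
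Define $\eta:X\to M$ by $\eta_v=\zeta_C$ for $v\in H_C$. For any other $v$, put $\eta_v=\xi_g$, where $go$ is a nearest orbit point to $v$.

Let $d_X(u,v)\le1$. If $u$ and $v$ lie in the same $H_C$, then $\eta_u=\eta_v$. Otherwise, (M3) gives $g,g'$ with $go,g'o$ within $r+1$ of $u,v$ respectively, and with
$$d_g(\eta_u,\xi_g)\lesssim\tau^\theta,\qquad d_{g'}(\eta_v,\xi_{g'})\lesssim\tau^\theta.$$
By properness, $g^{-1}g'$ has bounded word length. The metrics based at the elements of a shortest word path from $g$ to $g'$ are therefore uniformly comparable. Hence $d_g(\eta_u,\eta_v)\lesssim\tau^\theta$.

Thus $\eta$ is $L$-coherent for some $L$ with $\exp(-\kappa L)\asymp\tau^\theta$. Lemma 3.1 gives $\zeta$ with $d_g(\zeta,\eta_{go})\lesssim\tau^\theta$ for all $g$. The stabilizer of $o$ is finite, so $d_g(\eta_{go},\xi_g)\lesssim\tau$. The result follows. ∎

**Proof of Theorem D(2).** Work in the cusped space. Fix $P$ and $x_*\in K_P$. Take $b\in P\setminus F_P$ with $2t=d_X(1,b)$ large, and set
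$$\xi_g=\begin{cases}x_*&\text{if }d_X(g,1)\le d_X(g,b),\\ bx_*&\text{otherwise.}\end{cases}$$
Both $1$ and $b$ are exits. By (2.5), this field is not $c$-shadowed.

Suppose $\xi_g\ne\xi_{gs}$ for some $s\in S$. Then $|d_X(g,1)-d_X(g,b)|\le2$, so $(g|b)_1=t+O(1)$. Lemma 2.1(a) gives $(b|p)_1\ge t-1$, and hence $(g|p)_1\ge t-O(1)$.

On the other hand, $d_X(g,(1,k))\ge k$ for all $k$, so $(g|p)_1\le\frac12d_X(1,g)+\delta$. It follows that $d_X(1,g)\ge2t-O(1)$, and so $(1|b)_g\ge t-O(1)$.

For large $t$ we have $(g|x_*)_1=O(1)$, because $(x_*|p)_1$ is finite. By (2.2), $(1|x_*)_g\ge2t-O(1)$. Symmetrically, $(b|bx_*)_g\ge2t-O(1)$. Therefore $(x_*|bx_*)_g\ge t-O(1)$. So $\xi$ is a $\tau$-field with $\tau\to0$ as $t\to\infty$. ∎

**Proof of Theorem A.** The implication (1)⇒(2) is trivial, and (2)⇒(3) follows from (2.5).

Choose $\tau_0$ with $\Lambda\tau_0^\theta\le c$, and assume (3). For each $y\in M$, the pseudo-orbit $(\rho(g)y)_g$ satisfies the hypothesis of Theorem D(1). So there is a point $h(y)$ with
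$$d(\rho(g)y,\,g\,h(y))\le\Lambda\tau(\rho)^\theta\le c\qquad(g\in\Gamma).$$
Taking $g=1$ gives the bound on $\|h\|$. By (2.4), $h(y)$ is the only point that $c$-shadows this pseudo-orbit. This gives both equivariance and uniqueness.

Suppose $\rho_n\to\rho$, with all these actions satisfying (3), and let $y_n\to y$. Every accumulation point of $h_{\rho_n}(y_n)$ $c$-shadows $(\rho(g)y)_g$, so it equals $h_\rho(y)$. Thus $h$ is continuous, and it depends continuously on $\rho$ in the uniform topology. It is surjective because $\rho_0$ is minimal.

It remains to show that the exponent $1/2$ is optimal. Let $\Gamma<\mathrm{PSL}_2(\mathbb R)$ be the level-two congruence group. It is free on
$$A=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-2&1\end{pmatrix},$$
and its cusp groups are generated by $A$, $B$ and $AB$. For small $t>0$, define $\rho_t$ by replacing the entry $2$ of $A$ with $2+t$. Then $\tau(\rho_t)\lesssim t$, and $\rho_t(AB)$ has the two fixed points
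$$\tfrac12\Big(2+t\pm\sqrt{t(2+t)}\Big).$$

For a cusp generator $a$, choose a compact arc $I\supset K_P$ missing $p$, and $m\ge1$ with $a^mI\cap I=\emptyset$. For small $t$, also $\rho_t(a)^mI\cap I=\emptyset$. The map $\rho_t(a)$ fixes a point outside $I$ and is increasing on the complementary line. Hence $\rho_t(a)^jI\cap I=\emptyset$ for all $|j|\ge m$. By (O1), condition (3) holds.

Any semi-conjugacy sends both fixed points of $\rho_t(AB)$ to the unique fixed point of $AB$. So $\|h\|\gtrsim\sqrt t$. ∎

## 6. Proof of Theorem B

Write $K=K_P$ and $F=F_P$. The last assertion of the theorem follows from part (1) and Theorem A.

### 6.1. Virtually free peripheral subgroups

Assume that $M\setminus\{p,q\}$ is connected for every $q\in M$, including $q=p$.

**Lemma 6.1.** *Let $\iota$ be a locally constant function on a punctured neighbourhood of $p$, with finitely many values. Suppose it is not constant on any punctured neighbourhood of $p$. For all small $r>0$ there is $\epsilon\in(0,r/2)$ such that every homeomorphism $\phi$ with $\|\phi\|<\epsilon$ fixes $p$ and satisfies $\iota\circ\phi=\iota$ on $B(p,r)\setminus\{p\}$.*

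*Proof.* Take $r$ such that $\iota$ is defined on $B(p,4r)\setminus\{p\}$ and $B(p,r)\ne M$. The shell $\{x:r/2\le d(x,p)\le3r\}$ is compact. Choose $\epsilon<r/2$ such that $\iota$ agrees on any two $\epsilon$-close points of this shell.

Let $q=\phi^{-1}(p)$, and put
$$\Delta=\{x\in B(p,2r)\setminus\{p,q\}:\ \iota(\phi x)\ne\iota(x)\}.$$
This set is open and closed in $B(p,2r)\setminus\{p,q\}$, and it lies in $B(p,r)$. So it is a proper open and closed subset of $M\setminus\{p,q\}$, and hence empty.

If $q\ne p$, then $\iota$ is constant near $q$. Since $\Delta=\emptyset$, it is then constant on a punctured neighbourhood of $\phi(q)=p$. This is a contradiction, so $q=p$. ∎

**Proof of Theorem B(1).** Let $P_0\le P$ be free of finite index, and write $P=P_0J$ with $J$ finite and $1\in J$. In this proof, lengths and letters refer to a free basis of $P_0$.

The action of $P_0$ on $M\setminus\{p\}$ is free, proper and cocompact. Choose an equivariant map $\omega:M\setminus\{p\}\to P_0$ with relatively compact fibres. It takes finitely many values on each compact set, and $|\omega(x)|\to\infty$ exactly when $x\to p$. Choose a compact set $Q\subset M\setminus\{p\}$ whose interior contains $\omega^{-1}(1)\cup JK$, and let $m_0=\max_Q|\omega|$.

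Let $\iota(x)$ be the first letter of the reduced word $\omega(x)$. If $|\omega(x)|>m_0$, then $\iota$ is constant on the neighbourhood $\omega(x)Q$ of $x$. There are at least two letters, counting inverses, and each occurs arbitrarily near $p$. So Lemma 6.1 applies. Take $r$ and $\epsilon$ from it, with $B(p,r)\cap Q=\emptyset$. For each letter $s$, put
$$V_s=\{x\in B(p,r)\setminus\{p\}:\iota(x)=s\}.$$

Choose $m>m_0$ such that $|\omega(x)|\ge m-m_0$ implies $d(x,p)<r/2$. For $\rho$ near $\rho_0$, we have $\rho(J)K\subset Q$, and $\|\rho(g)\rho_0(g)^{-1}\|<\epsilon$ for all $g\in P_0$ of length at most $2m$.

Let $g$ be a reduced word with length in $[m,2m]$, first letter $s$ and last letter $t$. Suppose $x\in Q$, or $x\in V_u$ with $u\ne t^{-1}$. Then $\omega(gx)=g\omega(x)$ begins with $s$ and has length at least $m-m_0$. So $gx\in V_s\cap B(p,r/2)$. Applying Lemma 6.1 to $\rho(g)\rho_0(g)^{-1}$ gives
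$$\rho(g)\Big(Q\cup\bigcup_{u\ne t^{-1}}V_u\Big)\subset V_s .$$

Every reduced word $g$ of length at least $m$ is a concatenation of blocks with lengths in $[m,2m]$. Applying the inclusion to the blocks from right to left shows that $\rho(g)Q\subset B(p,r)$, which misses $Q\supset K$. Therefore $\mathrm{Ret}_P(\rho)$ lies in the fixed finite set
$$\{gj:\ g\in P_0,\ |g|<m,\ j\in J\}.$$
Now apply (O1). ∎

### 6.2. Sphere boundaries

**Proof of Theorem B(2).** We construct a developing map, in the spirit of the Ehresmann–Thurston principle. Let $M\cong S^n$, and put $U=\operatorname{int}K$ and $\Omega=\rho(P)U$. On $P\times U$, declare
$$(g,u)\sim(g',u')\iff g^{-1}g'\in F\ \text{ and }\ \rho(g)u=\rho(g')u'.$$
For $\rho$ near $\rho_0$ this is an equivalence relation: transitivity follows from (O1) applied to $F^2$.

Let $\tilde\Omega$ be the quotient. It carries a $P$-action and is covered by the open charts $U_g=[g,U]$. The map
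$$\mathrm{dev}:\tilde\Omega\to\Omega,\qquad [g,u]\mapsto\rho(g)u,$$
is a surjective local homeomorphism. Distinct points with the same image lie in disjoint charts. So $\tilde\Omega$ is a Hausdorff $n$-manifold.

*Step 1: $\tilde\Omega$ is contractible for $\rho$ near $\rho_0$.* We compare it with $E=M\setminus\{p\}\cong\mathbb R^n$, covered by the charts $U_g=gU$. In both spaces, $U_g\cap U_{g'}\ne\emptyset$ implies $g^{-1}g'\in F$. For $Y=E$ or $Y=\tilde\Omega$, put
$$Y(g,r)=\bigcup_{|a|\le r}U_{ga}.$$

Given $r$, choose a closed ball $B\subset E$ whose interior contains $aK$ for all $|a|\le r$. Choose $\psi(r)\ge r$ with $B\subset E(1,\psi(r))$. For $\rho$ near $\rho_0$, (O1) shows that $\mathrm{dev}$ is injective on $\tilde\Omega(1,\psi(r))$, and compactness and (O2) give
$$\mathrm{dev}\,\tilde\Omega(1,r)\subset B\subset\mathrm{dev}\,\tilde\Omega(1,\psi(r)).$$
Hence, in both spaces and for every $g\in P$,
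$$Y(g,r)\text{ is null-homotopic in }Y(g,\psi(r)). \tag{6.1}$$
For $\tilde\Omega$, this holds for any prescribed finite set of radii once $\rho$ is near $\rho_0$.

Label each point of either space by the index of a chart containing it. Measure distances between points, in the same space or in different spaces, by the word distance between their labels. Below, "bounded" means bounded in terms of $F$, $\psi$ and $n$ only.

Applying (6.1) skeleton by skeleton gives an extension principle. Consider a finite polyhedral complex of dimension at most $n+1$, and a map to $Y$ defined on a subcomplex containing all vertices. If its image on each closed cell has bounded diameter, then it extends to the whole complex with the same property. We use this principle three times, so only finitely many radii are needed, and they are independent of $\rho$.

Let $f:S^k\to\tilde\Omega$ be continuous, with $0\le k\le n$. Triangulate $S^k$ so that each simplex maps into one chart. Send each vertex to a point of $E$ at bounded distance from its image under $f$, and extend. This gives $f':S^k\to E$ at bounded distance from $f$.

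Since $E$ is contractible, $f'$ extends over the disc $D^{k+1}$. The same procedure in the other direction gives $f'':D^{k+1}\to\tilde\Omega$ at bounded distance from this extension. So $f$ and $f''|_{S^k}$ are at bounded distance. The extension principle, applied to the prisms over a fine triangulation of $S^k$, shows that they are homotopic.

Thus $\tilde\Omega$ is an $n$-connected $n$-manifold. It is contractible by the theorems of Hurewicz and Whitehead.

*Step 2: $\mathrm{dev}$ is injective.* We have $K\subset FU$. Choose a compact set $K'\subset U$ with $K\subset F\operatorname{int}K'$. By (O2), $K\subset\rho(F)K'$ for $\rho$ near $\rho_0$. So the compact sets $[g,K']$ cover $\tilde\Omega$.

Now assume that $\mathrm{Ret}_P(\rho)$ is finite. Each $\rho(g)U$, and hence each compact subset of $\Omega$, meets $\rho(g')K'$ for only finitely many $g'$. So $\mathrm{dev}$ is a proper local homeomorphism, and therefore a finite covering. By Step 1 it is the universal covering. A nontrivial finite group cannot act freely on a contractible manifold, so $\mathrm{dev}$ is injective.

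Injectivity means that $\rho(a)U\cap U\ne\emptyset$ implies $a\in F$. Since $K\subset\rho(F)U$, we get $\mathrm{Ret}_P(\rho)\subset F^3$. Now apply (O1). ∎

**Remark.** Part (2) fails for general $M$. Let $\Gamma$ be free on $a,b$, with $\mathcal P=\{\langle a\rangle\}$. Let $K=K_+\sqcup K_-$, where $K_\pm$ is the Cantor set of points represented by reduced words beginning with $b^{\pm1}$. Then $F=\{1\}$. Let $\sigma_n$ be an involution exchanging $a^nK_+$ with $a^{-n}K_-$ and fixing all other points. Put $\rho_n(a)=\sigma_n\rho_0(a)$ and $\rho_n(b)=\rho_0(b)$. Then $\rho_n\to\rho_0$, but $\mathrm{Ret}_P(\rho_n)=\{1,a^{\pm2n}\}$.

## 7. Proof of Theorem C

Here $X$ is the cusped space. A property holds for *sufficiently long* fillings if it holds whenever the peripheral kernels avoid a certain finite subset of $\Gamma\setminus\{1\}$. We use the following results of Osin, Groves–Manning and Agol–Groves–Manning [Os, GM, AGM]. They are stated with torsion allowed in [GMS, §2] and [We2, Propositions 2.12 and 2.13].

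- **(F1)** There is $\delta$ such that $X$ and the cusped spaces $\bar X$ of all sufficiently long fillings are $\delta$-hyperbolic.
- **(F2)** For each $R$ and all sufficiently long fillings, $\pi$ maps the $R$-ball about $1$ in $X$ isometrically onto the $R$-ball about $1$ in $\bar X$.

Since $\rho_0$ is faithful, the filling determined by $\rho$ is as long as we wish for $\rho$ near $\rho_0$. We also regard $\rho$ as an action of $\bar\Gamma$.

Fix distinct points $y_1,y_2,y_3\in M$ with disjoint compact neighbourhoods $Q_1,Q_2,Q_3$. In this section, $O(1)$ depends only on $\delta$ and the sets $K_P$ and $Q_i$.

### (1) implies (2)

Choose the following, in order.

- An integer $L\ge2T$, large compared with the $O(1)$ terms below and with the constants of Lemma 3.1.
- Finite sets $A_P\subset P$ such that $A_P\operatorname{int}K_P$ contains the closure of $\{x\in M:(x|p)_1\le L\}$.
- An integer $n\ge2L+2$ with $d_X(1,a)\le n$ for all $P$ and all $a\in A_PF_P$.
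- The radius $R=L+n$.

For $\rho$ near $\rho_0$, (F1) holds and (F2) holds with radius $R+n$. Moreover, $(x|p)_1\le L$ implies $x\in\rho(A_P)K_P$, and
$$(x\,|\,a\rho(a)^{-1}x)_1\ge R\qquad\text{for all }x\in M\text{ and }a\in\Gamma\text{ with }d_X(1,a)\le n .$$

For each $x\in M$, choose a vertex $z(x)$ at distance $R$ from $1$ on a geodesic ray to $x$. Fix $y\in M$. For $g\in\bar\Gamma$, put
$$x_g=\rho(g)^{-1}y,\qquad \eta_g=g\cdot\pi z(x_g)\in\bar X.$$

If $g,g'\in\bar\Gamma$ and $d_{\bar X}(g,g')\le n$, then $g'=g\pi(a)$ with $d_X(1,a)\le n$. The chain $z(x_g),\,x_g,\,ax_{g'},\,az(x_{g'})$ in $X\cup M$, together with (F2), gives
$$(\eta_g|\eta_{g'})_g\ge R-n-2\delta=L-2\delta. \tag{7.1}$$
For $C=g\pi(P)$, compare $p$ and $p_C$ with the points at depth $R$ on their vertical rays. By (F2),
$$(\eta_g|p_C)_g=\min\{(x_g|p)_1,R\}+O(1). \tag{7.2}$$

Call $e\in C$ an *exit* if $x_e\in K_P$. By (1), any two exits of $C$ differ by right multiplication by an element of $\pi(F_P)$. If $C$ has no exit, put $\zeta_C=p_C$. Otherwise choose an exit $e$ and put $\zeta_C=\eta_e$.

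In the second case, (7.2) and Lemma 2.1(b) give $(\eta_e|v)_e=O(1)$ for all $v\in C\cup H_C$. Consequently
$$d_{\bar X}(v,\eta_e)\ge R-O(1),\qquad (e|\eta_e)_v\ge d_{\bar X}(e,v)-O(1). \tag{7.3}$$

We claim that
$$(\eta_g|\zeta_C)_g\ge L-O(1)\qquad(g\in C). \tag{7.4}$$
If the chosen exit exists and lies within $n$ of $g$, this is (7.1).

Suppose not. Then $(x_g|p)_1>L$. Indeed, otherwise $g\pi(A_P)$ would contain an exit, and the chosen exit would lie in $g\pi(A_PF_P)$, within $n$ of $g$. By (7.2), $(\eta_g|p_C)_g\ge L-O(1)$. This proves (7.4) when there is no exit.

If the chosen exit $e$ is farther than $n$ from $g$, then Lemma 2.1(a) gives $(p_C|e)_g\ge L$, and (7.3) gives $(e|\eta_e)_g\ge L-O(1)$. The chain $\eta_g,p_C,e,\eta_e$ proves (7.4).

Extend $\eta$ to $\bar X$ as follows. On $H_C$ put $\eta=\zeta_C$. On an edge of the Cayley graph use the value at a nearest endpoint. The extension is $(L-O(1))$-coherent. For two points in the same $H_C$, this is trivial if $\zeta_C=p_C$, and otherwise it is the first inequality of (7.3). Any other pair at distance at most $1$ is covered by (7.4) and (7.1), applied to group elements within $2$ of the two points.

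Lemma 3.1 now gives a point $h(y)\in\partial\bar X$ with
$$(h(y)|\eta_g)_g\ge L-O(1)\qquad(g\in\bar\Gamma). \tag{7.5}$$
By Lemma 2.1(c), this property determines $h(y)$. Replacing $y$ by $\rho(k)y$ translates the family $(\eta_g)_{g\in\bar\Gamma}$ by $k$. So $h$ is equivariant.

Let $y^{(j)}\to y$, and fix $g$. For large $j$, the values of $\eta_g$ for $y^{(j)}$ and $y$ have Gromov product at least $R-2\delta$ at $g$. So every accumulation point $\zeta$ of $h(y^{(j)})$ satisfies $(\zeta|h(y))_g\ge L-O(1)$ for all $g$. By Lemma 2.1(c), $\zeta=h(y)$. Thus $h$ is continuous.

Finally, let $\gamma$ be a ray from $1$ to $y$. Then $(z(y)|\gamma(2T))_1\ge2T-\delta$. By (F2) and (7.5),
$$(h(y)|\pi\gamma(2T))_1\ge2T-O(1)\ge T.$$
So $h$ is $T$-accurate.

### (2) implies (1)

Let $h$ be as in (2), and write $\bar p=p_{\pi(P)}$. Accuracy and (F2) with radius $2T$ give
$$\begin{aligned}\min\{(hx|hx')_1,T\}&=\min\{(x|x')_1,T\}+O(1),\\ \min\{(hx|\bar p)_1,T\}&=\min\{(x|p)_1,T\}+O(1).\end{aligned} \tag{7.6}$$
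Since $T$ is large, $(hx|\bar p)_1=O(1)$ for $x\in K_P$.

Let $a\in\mathrm{Ret}_P(\rho)$. Choose $x\in K_P\cap\rho(a)K_P$, and put $g=\pi(a)$. By equivariance, $(hx|\bar p)_g=O(1)$ as well. Lemma 2.1(b) bounds both $(hx|g)_1$ and $(hx|1)_g$. By (2.2), $d_{\bar X}(1,g)=O(1)$.

By (2.3), $g=\pi(b)$ for some $b\in P$ with $|b|=O(1)$. Then $\rho(b)=\rho(a)$, so $b\in\mathrm{Ret}_P(\rho)$. By (O1), $b\in F_P$. This proves (1).

### The remaining assertions

*Uniqueness.* Two maps $h,h'$ as in (2) satisfy $(hx|h'x)_1\ge T-\delta$ for all $x$. By equivariance, the same holds with any group element as base point. Lemma 2.1(c) gives $h=h'$.

*Kernel and discreteness.* Suppose $a\in\Gamma$ satisfies $\rho(a)^{-1}y_i\in Q_i$ for $i=1,2,3$, and put $g=\pi(a)$. By (7.6), the three points $h(y_i)$ have pairwise Gromov products $O(1)$, both at $1$ and at $g$. So $(hy_i|g)_1=O(1)$ for all but at most one $i$, and likewise for $(hy_i|1)_g$. Some $i$ satisfies both bounds, and (2.2) gives $d_{\bar X}(1,g)=O(1)$.

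Hence $a\in bN$, with $b$ in a fixed finite subset of $\Gamma$. So a neighbourhood of the identity contains only finitely many elements of $\rho(\Gamma)$, which proves discreteness. If $\rho(a)$ is the identity, then so is $\rho(b)$. For $\rho$ near $\rho_0$ this forces $b=1$. Thus $\ker\rho=N$.

*The image.* The set $h(M)$ is closed and invariant, and it has at least three points. So it contains the limit set of $\bar\Gamma$, which is the Bowditch boundary of the filled pair. The rest of $\partial\bar X$ consists of the isolated points $p_C$ with $C$ finite [GMS, §2]. There are none if every $\rho(P)$ is infinite. If $M$ is connected, then $h(M)$ contains no isolated point. ∎

**Remark.** Condition (1) holds for Thurston's Dehn fillings. Let $P\cong\mathbb Z^2$ be a cusp group in $\mathrm{PSL}_2(\mathbb C)$ fixing $\infty$. After a small conjugation, a nearby non-parabolic deformation acts by $z\mapsto q+\exp(u(a))(z-q)$, where $q$ is large and $u:P\to\mathbb C$ is a small homomorphism. The surgery equation says that $2\pi i\in u(P)$.

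The principal branch of the coordinate $-q\log(1-z/q)$ is close to $z$ near $K_P$. In this coordinate, $P$ acts by the translations $-qu(a)$, which form a lattice close to the original one. So every return has bounded length modulo $P\cap\ker\rho$, and (O1) gives (1). The same computation applies when a cusp of a surface is deformed to a cone point of angle $2\pi/k$.
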